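\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Smpl}{\mathsf{Smpl}}
\newcommand{\SmplD}{\mathrm{SmplD}}
\newcommand{\GPD}{\mathrm{GPD}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Bern}{\operatorname{Bern}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square,M}}

\title{A direct construction of sampling limits of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes, Cohn and Veitch proved that a sampling convergent sequence of
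graphs with a diverging number of edges has a nonrandom graphex of norm at
most one as its limit, and that the norm equals one exactly when the sequence
is uniformly sampling regular. Their argument rests on Kallenberg's
representation of exchangeable random measures. We give a short proof that
uses only textbook analysis and probability, with no exchangeability theory
and no regularity partitions. The main observation is that splitting a vertex
of low degree into leaves hardly changes the distribution of a sample. The
proof also evaluates the norm of the limit: it is one minus the asymptotic
fraction of edges at vertices of exceptionally high degree.
\end{abstract}

\noindent\emph{MSC subject classifications.} Primary 60C05; secondary 05C80.\\
\emph{Key words and phrases.} Graph limits, sampling, graphexes, coupling.

\section{Introduction}

There are two classical ways to show that a convergent sequence of dense
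graphs has a graphon as its limit. One can construct the graphon from the
adjacency matrices by a compactness argument \cite{LS}, or one can pass to an
infinite exchangeable random graph and apply a representation theorem
\cite{DJ}. Borgs, Chayes, Cohn and Veitch \cite{BCCV} carried the second
approach over to sparse graphs. This paper shows that the first approach gives
a much shorter route to their theorem.

Graphs are finite and may have loops, but not multiple edges. We write $e(G)$
for the number of nonloop edges of $G$, $\ell(G)$ for the number of loops, and
$d(v)$ for the number of nonloop edges at a vertex $v$. The following notions
come from \cite{VR19} and \cite{BCCV}, respectively.

\begin{defn}
Select the vertices of $G$ independently, each with probability $\min(p,1)$.
The \emph{$p$-sampling} $\Smpl(G,p)$ is the unlabeled graph formed by the edges
(including loops) all of whose endpoints are selected. It has no isolated
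vertices.
\end{defn}

\begin{defn}
Let $\SmplD(G,r)$ be the distribution of $\Smpl(G,r/\sqrt{2e(G)})$. A sequence
$G_1,G_2,\dots$ is \emph{sampling convergent} if $\SmplD(G_j,r)$ converges
weakly for every $r\in\R_+$.
\end{defn}

The main limit theorem of \cite{BCCV}, Theorem~3.11 there, says that if such a
sequence has $e(G_j)\to\infty$, then the limiting distributions are generated
by a single nonrandom graphex $\W$. This object consists of a graphon $W$ on
$\R_+^2$, a function $S$ that produces stars, and a constant $I$ that produces
isolated edges. Moreover $\|\W\|_1\le1$, with equality if and only if the
sequence is uniformly sampling regular. We prove all of this, with loops
allowed, as Theorem~\ref{thm:main}. The assertions about the norm take the
sharper form
\[
\|\W\|_1=1-\tau,
\]
where $\tau$ is the asymptotic fraction of edges that meet vertices of degree
much larger than $\sqrt{e(G_j)}$.

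The idea is as follows. Apart from loops, call the roughly $M\sqrt{2e(G_j)}$
vertices of largest degree the core. Replace every other vertex by one leaf for
each of its edges. A simple coupling shows that this moves $\SmplD(G_j,r)$ by
only $O(r^3/M)$ in total variation. The new graph consists of the core, some
leaves attached to it, and some isolated edges, so the three parts of a graphex
are visible before any limit is taken. It remains to make the cores and their
degrees converge along a subsequence, which we do by diagonalizing the
adjacency matrices. The limit of the cores is $W$. The part of the limiting
degree that $W$ does not account for is $S$, and the part of the mass $1-\tau$
that neither accounts for is $2I$.

\subsection{Exchangeability}

The proof in \cite{BCCV} turns the graphs into point processes and shows that
their limit is exchangeable. Kallenberg's theorem \cite{Kal}, in the form given
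in \cite{VR15}, then supplies a possibly random graphex. An ergodicity
criterion, which relies on an estimation theorem from \cite{VR19}, removes the
randomness. The case of equality needs a separate uniform integrability
argument, with three classes of vertices and five classes of edges. The
extension to multigraphs in \cite{BCDS} also obtains its limit from
Kallenberg's theorem.

None of these steps occurs below. Our graphex is built from deterministic data,
and its norm is known from the construction. We do not revisit the other
contribution of \cite{BCCV}, the characterization of graphex processes by
invariance under sampling.

\subsection{Graph limits}

The closest analytic work is that of Borgs, Chayes, Cohn and L.~M.~Lov\'asz
\cite{BCCL}. They define the weak kernel metric on loopless graphexes, prove a
regularity lemma and a precompactness criterion, and show that the metric
describes convergence of samples. This is a second route to the existence of
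limits, through a more general and much longer theory. Their underlying kernel
metric compares the graphon as an operator, the marginal, and the total mass,
and we keep track of the same three quantities. Vertex splitting lets us do so
on a bounded interval, where no new metric is needed.

Several other ingredients are borrowed. Restricting to a core of high-degree
vertices is central to \cite{BCCH}, and approximating samples by those of a
bounded core appears in \cite[Section~5]{BCCV} and \cite{Jan}. In those
arguments the edges outside the core are negligible, whereas here they may be
most of the graph. That low degrees give rise to stars and isolated edges is
seen in special cases in \cite[Theorem~3.13]{BCCV} and \cite{BCDS}. The
comparison of Bernoulli and Poisson sampling follows \cite{VR19,Jan}.
Lemma~\ref{lem:compact} uses spectral truncation as in Szegedy \cite{Sz}, and
takes a weak limit as the candidate graphon as in \cite{DH}.
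Lemma~\ref{lem:count} is the telescoping argument behind the counting lemma of
Lov\'asz and Szegedy \cite{LS}. We prove the versions we need, and assume no
result from any of these papers.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and the standard facts we
use. Section~\ref{sec:limits} contains the proof.

\section{Preliminaries}\label{sec:prelim}

All functions are Borel, and integrals without a stated domain are over $\R_+$
or $\R_+^2$. The letters $L$ and $M$ denote positive integers.

\subsection{Graphexes}

It is convenient to record the diagonal of the graphon as a separate function
$h$. The triple $(I,S,W)$ of \cite{BCCV} is recovered by setting $W(x,x)=h(x)$.

\begin{defn}
An \emph{integrable graphex} $\W=(I,S,W,h)$ consists of a number $I\ge0$ and
integrable functions $S\colon\R_+\to\R_+$, $W\colon\R_+^2\to[0,1]$ and
$h\colon\R_+\to[0,1]$, with $W$ symmetric. Its \emph{norm} and \emph{marginal}
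are
\[
\|\W\|_1=\int W+2\int S+2I,\qquad D(x)=S(x)+\int W(x,y)\dd y .
\]
\end{defn}

\begin{defn}
The \emph{graphex process distribution} $\GPD(\W,r)$ is the law of the following
graph. Take a Poisson process $\{x_i\}$ of rate $r$ on $\R_+$. Given these
points, independently join each pair $x_i\ne x_{i'}$ with probability
$W(x_i,x_{i'})$, put a loop at each $x_i$ with probability $h(x_i)$, attach
$\Poi(rS(x_i))$ new leaves to each $x_i$, and add $\Poi(r^2I)$ isolated edges.
Then delete the isolated vertices and forget the labels.
\end{defn}

The Poisson process satisfies $\EE\sum_if(x_i)=r\int f$ for $f\ge0$, and
$\EE\sum_{i\ne i'}W(x_i,x_{i'})=r^2\int W$. Hence $H\sim\GPD(\W,r)$ has
\begin{equation}\label{eq:means}
\EE[e(H)]=\frac{r^2}{2}\|\W\|_1,\qquad \EE[\ell(H)]=r\int h .
\end{equation}

We use the cut norm on $[0,M)^2$ in the form
\[
\cut{U}=\sup_{|f|,|g|\le1}\biggl|\int_{[0,M)^2}U(x,y)f(x)g(y)\dd x\dd y\biggr|.
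\]

\subsection{Sampling regularity}

For a sequence with $e(G_j)\to\infty$, we discard the finitely many terms with
$e(G_j)=0$ and set
\begin{equation}\label{eq:tau}
\tau_j(k)=\frac1{e(G_j)}\sum_{v\in V(G_j)}d(v)\,1\Bigl[d(v)>k\sqrt{e(G_j)}\Bigr],
\qquad
\tau=\lim_{k\to\infty}\limsup_{j\to\infty}\tau_j(k).
\end{equation}
The sequence is \emph{uniformly sampling regular} if $\sup_j\tau_j(k)\to0$ as
$k\to\infty$. Each $\tau_j$ is nonincreasing, at most $2$, and eventually zero.
Thus $\tau$ exists, and uniform sampling regularity is equivalent to $\tau=0$.

\subsection{Coupling}

The finite unlabeled graphs form a countable discrete space. By Scheff\'e's
lemma, weak convergence on such a space is the same as convergence of all point
probabilities to those of the limit, and the same as convergence in the total
variation distance $\dTV$. Since $\dTV(\Bern(q),\Poi(q))=q(1-e^{-q})\le q^2$,
coupling the summands one by one gives
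\begin{equation}\label{eq:poisson}
\dTV\bigl(\Bin(n,q),\Poi(nq)\bigr)\le nq^2 .
\end{equation}

We also use the theorems of Prokhorov and Skorokhod
\cite[Sections~8.5 and~8.6]{Bog}, in the following combined form.

\begin{theorem}\label{thm:skor}
Let $Z_1,Z_2,\dots$ be a tight sequence of random elements of a Polish space.
Then there are random elements $Z_j'$, defined on the unit interval with
Lebesgue measure, such that $Z_j'$ has the law of $Z_j$ and some subsequence of
$(Z_j')$ converges almost everywhere.
\end{theorem}

\section{Constructing the sampling limit}\label{sec:limits}

To \emph{split} a loopless vertex $v$ is to replace it by $d(v)$ new vertices,
each of which inherits one of the edges at $v$. The degrees of the other
vertices do not change. A sample can detect the splitting only if two neighbors
of $v$ are selected, and this gives our basic estimate.

\begin{lem}\label{lem:split}
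If $G'$ is obtained from $G$ by splitting $v$, then for $p\in[0,1]$,
\[
\dTV\bigl(\Smpl(G,p),\Smpl(G',p)\bigr)\le p^3d(v)^2 .
\]
\end{lem}

\begin{proof}
Make the same selections in both graphs on $V(G)\setminus\{v\}$, and let
$B\sim\Bin(d(v),p)$ be the number of selected neighbors of $v$. Among the new
vertices, only the $B$ that are attached to these neighbors can appear in the
sample. If $B\ge1$, select $v$ exactly when the first of these $B$ new vertices
is selected. The two samples are isomorphic if $B\le1$, and also if none of the
$B$ new vertices is selected. So they differ with probability at most
\[
\EE\bigl[pB\,1[B\ge2]\bigr]\le p\,\EE[B(B-1)]\le p^3d(v)^2 .\qedhere
\]
\end{proof}

The corresponding operation on a graphex splits all points beyond $M$.

\begin{defn}\label{def:split}
For $\W=(I,S,W,h)$, let $\W^M=(I^M,S^M,W^M,h^M)$, where $W^M=W1_{[0,M)^2}$,
$h^M=h1_{[0,M)}$, and
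\[
S^M(x)=1[x<M]\biggl(D(x)-\int_0^MW(x,y)\dd y\biggr),\qquad
I^M=I+\int_M^\infty S+\frac12\int_{[M,\infty)^2}W .
\]
\end{defn}

Expanding the definitions shows that $\|\W^M\|_1=\|\W\|_1$, or equivalently,
\begin{equation}\label{eq:balance}
2I^M=\|\W\|_1-2\int_0^MD+\int_{[0,M)^2}W .
\end{equation}
Furthermore,
\begin{equation}\label{eq:tail}
\dTV\bigl(\GPD(\W^M,r),\GPD(\W,r)\bigr)\to0\qquad\text{as }M\to\infty .
\end{equation}
Indeed, both random graphs can be generated by adding edges to a common graph
with law $\GPD(\mathcal V,r)$, where $\mathcal V=(I,S1_{[0,M)},W^M,h^M)$. By
\eqref{eq:means}, the expected number of added edges is in each case at most
$\frac{r^2}2(\|\W\|_1-\|\mathcal V\|_1)+r\int_M^\infty h$, which tends to $0$.

Next we encode a graph as a graphex.

\begin{defn}
Let $e(G)\ge1$ and $N=\lceil\sqrt{2e(G)}\,\rceil$. List the vertices as
$v_1,v_2,\dots$, with the looped vertices first and the others in order of
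nonincreasing degree. Pad the list with isolated vertices, which have no effect
on samples. Assign to $v_i$ the cell $[(i-1)/N,i/N)$. The \emph{empirical
graphex} is $\W_G=(0,0,W_G,h_G)$, where $W_G(x,y)$ indicates that $x$ and $y$
lie in the cells of distinct adjacent vertices, and $h_G$ indicates the cells of
looped vertices.
\end{defn}

The marginal of $\W_G$ is $d(v)/N$ on the cell of $v$, and
$\|\W_G\|_1=2e(G)/N^2\le1$. If $\ell(G)\le LN$ and $M>L$, then
\begin{equation}\label{eq:low}
v_i\text{ has no loop and }d(v_i)\le\frac N{M-L}\qquad\text{for all }i>MN,
\end{equation}
because at least $(M-L)N$ vertices have degree at least $d(v_i)$, and the degrees
sum to at most $N^2$.

\begin{lem}\label{lem:core}
Suppose that $\ell(G)\le LN$ and $M>L$. For $p\in[0,1]$ and $t=pN$,
\[
\dTV\bigl(\Smpl(G,p),\GPD(\W_G^M,t)\bigr)\le\frac{t^3}{M-L}+\frac{Mt^2+t^3}{N}.
\]
\end{lem}

\begin{proof}
Let $C=\{v_1,\dots,v_{MN}\}$, and split the vertices of $G$ outside $C$ one after
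another. By Lemma~\ref{lem:split} and \eqref{eq:low}, the cost in total variation
is at most
\[
p^3\sum_{v\notin C}d(v)^2\le p^3\,\frac{N}{M-L}\,N^2=\frac{t^3}{M-L}.
\]
The resulting graph consists of the graph induced on $C$, some number $s(v)$ of
leaves at each $v\in C$, and some number $m$ of isolated edges. In $\W_G^M$, the
star function equals $s(v)/N$ on the cell of $v$, and the constant equals
$m/N^2$.

A $p$-sampling of the split graph takes $\Bern(p)$ copies of each $v\in C$, gives
$\Bin(s(v),p)$ leaves to each selected $v$, and adds $\Bin(m,p^2)$ isolated edges,
all independently. Replacing each of these variables by a Poisson variable with
the same mean gives $\GPD(\W_G^M,t)$. By \eqref{eq:poisson}, the two procedures
can be coupled to disagree with probability at most
\[
MNp^2+\sum_{v\in C}p\cdot s(v)p^2+mp^4\le MNp^2+p^3e(G)\le\frac{Mt^2+t^3}N .\qedhere
\]
\end{proof}

We now need a limit for the cores. A \emph{rearrangement} of a graphex is
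obtained by composing $S$, $h$ and both arguments of $W$ with a
measure-preserving map $\phi\colon\R_+\to\R_+$ that sends each interval $[n,n+1)$,
$n=0,1,\dots$, into itself. The marginal then becomes $D\circ\phi$. Rearranging
commutes with $\W\mapsto\W^M$. It does not change the graphex process
distribution, since $\phi$ maps a Poisson process of rate $r$ to another one.

\begin{lem}\label{lem:compact}
Let $(0,0,W_j,h_j)$ be a sequence of empirical graphexes, with marginals $D_j$.
After passing to a subsequence and rearranging each term, there are functions
$D\colon\R_+\to\R_+$ and $h\colon\R_+\to[0,1]$ and a symmetric
$W\colon\R_+^2\to[0,1]$ such that
\[
D_j\to D\ \text{a.e.},\qquad h_j\to h\ \text{a.e.},\qquad
\cut{W_j-W}\to0\ \text{for every }M .
\]
\end{lem}

\begin{proof}
Diagonalizing the adjacency matrix gives
$W_j(x,y)=\sum_{i\ge1}\lambda_{ji}f_{ji}(x)f_{ji}(y)$, where $(f_{ji})_i$ is
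orthonormal in $L^2(\R_+)$, only finitely many $\lambda_{ji}$ are nonzero, and
$|\lambda_{j1}|\ge|\lambda_{j2}|\ge\cdots$. Since
$\sum_i\lambda_{ji}^2=\int W_j^2\le1$, we have $|\lambda_{ji}|\le i^{-1/2}$. We may
assume that $\lambda_{ji}$ converges as $j\to\infty$ for each $i$.

Let $X$ be uniform on $[n,n+1)$. The random vectors
\[
Z_j=\bigl(X,D_j(X),h_j(X),f_{j1}(X),f_{j2}(X),\dots\bigr)
\]
are tight in $\R^{\mathbb N}$, because each coordinate is bounded in $L^1$.
Theorem~\ref{thm:skor} gives copies $Z_j'$, defined on $[n,n+1)$, that converge
a.e.\ along a subsequence. The first coordinate $\phi_j$ of $Z_j'$ is a
measure-preserving map of $[n,n+1)$. Since $Z_j'$ has the law of $Z_j$, its other
coordinates are a.e.\ equal to
$D_j\circ\phi_j,\ h_j\circ\phi_j,\ f_{j1}\circ\phi_j,\dots$. Do this for every $n$,
take a diagonal subsequence, and rearrange by the resulting maps $\phi_j$. This
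preserves the expansions and orthonormality, and now $D_j$, $h_j$ and each
$f_{ji}$ converge a.e. Being bounded in $L^2$, each sequence $(f_{ji})_j$ also
converges in $L^1[0,M)$.

For fixed $k$, the sum of the first $k$ terms in the expansion of $W_j$ therefore
converges in $L^1([0,M)^2)$. The remainder has operator norm at most $k^{-1/2}$ on
$L^2(\R_+)$, and so has $\cut{\cdot}$ at most $Mk^{-1/2}$. Hence $(W_j)$ is Cauchy
in $\cut{\cdot}$ for every $M$. Pass to a subsequence that has a weak limit $W$ in
$L^2(\R_+^2)$. We can take $W$ symmetric with values in $[0,1]$, and
$\cut{W_j-W}\le\liminf_{j'\to\infty}\cut{W_j-W_{j'}}$, which tends to $0$.
\end{proof}

On a bounded interval, this kind of convergence is enough to make the samples
converge.

\begin{lem}\label{lem:count}
Let $\W_j=(I_j,S_j,W_j,h_j)$ and $\W=(I,S,W,h)$ be integrable graphexes whose
functions vanish outside $[0,M)$ or $[0,M)^2$. Suppose that $I_j\to I$, that
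$S_j\to S$ and $h_j\to h$ in measure, and that $\cut{W_j-W}\to0$. If $t_j\to r$,
then $\GPD(\W_j,t_j)\to\GPD(\W,r)$.
\end{lem}

\begin{proof}
The added isolated edges are independent of the rest of the graph and their
number converges in law, so we may ignore them. List the Poisson points in
$[0,M)$ in random order. The probability that there are $k$ of them, that their
nonloop edges form a given graph $F$ on $\{1,\dots,k\}$, and that the $i$th point
receives $a_i$ leaves and $b_i$ loops for each $i$, is
\[
e^{-t_jM}\frac{t_j^k}{k!}\int_{[0,M)^k}
\prod_{ii'\in E(F)}W_j(x_i,x_{i'})
\prod_{ii'\notin E(F)}\bigl(1-W_j(x_i,x_{i'})\bigr)
\prod_{i}g_{ji}(x_i)\dd x ,
\]
where the first two products are over pairs $i<i'$ and
\[
g_{ji}(x)=\Pr\bigl(\Poi(t_jS_j(x))=a_i\bigr)\Pr\bigl(\Bern(h_j(x))=b_i\bigr).
\]
Replace $W_j$ by $W$ in one factor at a time. When all variables except $x_i$ and
$x_{i'}$ are fixed, the factors other than the one for $ii'$ multiply to
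$f(x_i)g(x_{i'})$ with $0\le f,g\le1$. So each replacement changes the integral by
at most $M^{k-2}\cut{W_j-W}$. After the replacements, bounded convergence shows that
the expression tends to the corresponding probability for $\W$ and $r$. There are
countably many outcomes $(k,F,a,b)$, and they determine the graph, so Scheff\'e's
lemma finishes the proof.
\end{proof}

We can now assemble the limit. The construction does not require the sequence to
be sampling convergent.

\begin{theorem}\label{thm:subseq}
Suppose that $e(G_j)\to\infty$ and $\ell(G_j)=O(\sqrt{e(G_j)})$, and define $\tau$ by
\eqref{eq:tau}. There is an integrable graphex $\W=(I,S,W,h)$ with
$\|\W\|_1=1-\tau$ and a subsequence along which $\SmplD(G_j,r)\to\GPD(\W,r)$ for all
$r\in\R_+$ and $\ell(G_j)/\sqrt{2e(G_j)}\to\int h$.
\end{theorem}

\begin{proof}
Let $N_j=\lceil\sqrt{2e(G_j)}\,\rceil$ and $\W_j=\W_{G_j}$. Choose $L$ with
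$\ell(G_j)\le LN_j$ for all $j$; below, $M>L$. Since $\limsup_j\tau_j(k)\ge\tau$ for
every $k$, we can choose $j_1<j_2<\cdots$ with $\tau_{j_k}(k)\ge\tau-1/k$. By
monotonicity of the $\tau_j$, along this subsequence and any further one,
\begin{equation}\label{eq:tausub}
\lim_{K\to\infty}\liminf_{j}\tau_j(K)=\lim_{K\to\infty}\limsup_{j}\tau_j(K)=\tau .
\end{equation}
Apply Lemma~\ref{lem:compact} to this subsequence, and keep the notation
$\W_j=(0,0,W_j,h_j)$ and $D_j$ after rearranging. Fatou's lemma gives $\int D\le1$.
The $h_j$ vanish outside $[0,L)$, so $h$ is integrable and
$\ell(G_j)/N_j=\int h_j\to\int h$. This proves the assertion about loops.

\emph{The stars.} Taking $g=1$ in the definition of the cut norm shows that
$\int_0^MW_j(\cdot,y)\dd y\to\int_0^MW(\cdot,y)\dd y$ in $L^1[0,M)$. Therefore
\begin{equation}\label{eq:S}
S_j^M\to D-\int_0^MW(\cdot,y)\dd y\qquad\text{in measure on }[0,M).
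\end{equation}
Since $S_j^M\ge0$, the limit is nonnegative a.e.\ on $[0,M)$. Letting $M\to\infty$,
we see that
\[
S=D-\int W(\cdot,y)\dd y
\]
is nonnegative a.e.; set it to $0$ on the exceptional set. Both $S$ and $W$ are
integrable, because $\int S+\int W=\int D\le1$.

\emph{The isolated edges.} By \eqref{eq:low}, $D_j\le1$ on $[M,\infty)$. So for
$K\ge1$,
\[
\int_0^MD_j=\int_0^MD_j\,1[D_j\le K]+\int D_j\,1[D_j>K].
\]
For all but countably many $K$ the set $\{D=K\}$ is null, and then the first term
tends to $\int_0^MD\,1[D\le K]$ by bounded convergence. For large $j$ we have
$\sqrt{e(G_j)}\le N_j\le2\sqrt{e(G_j)}$, and so the second term satisfies
\[
\tau_j(2K)\le\frac{N_j^2}{e(G_j)}\int D_j\,1[D_j>K]\le\tau_j(K).
\]
Let $j\to\infty$ and then $K\to\infty$. Since $N_j^2/e(G_j)\to2$, it follows from
\eqref{eq:tausub} that
\begin{equation}\label{eq:loss}
\int_0^MD_j\to\int_0^MD+\frac\tau2 .
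\end{equation}
Define the real number $I$ by
\[
\int W+2\int S+2I=1-\tau,
\]
and let $\W=(I,S,W,h)$. Definition~\ref{def:split} and the identity
\eqref{eq:balance} make sense whatever the sign of $I$. Applying
\eqref{eq:balance} to $\W_j$ and to $\W$, and using \eqref{eq:loss} and
$\|\W_j\|_1\to1$, we get
\begin{equation}\label{eq:I}
2I_j^M\to1-\tau-2\int_0^MD+\int_{[0,M)^2}W=2I^M .
\end{equation}
In particular $I^M\ge0$, and so $I=\lim_{M\to\infty}I^M\ge0$. Thus $\W$ is an
integrable graphex of norm $1-\tau$.

\emph{Convergence.} Fix $r$, and put $p_j=r/\sqrt{2e(G_j)}$ and $t_j=p_jN_j$, so that
$p_j\to0$ and $t_j\to r$. By \eqref{eq:S}, \eqref{eq:I} and
Lemma~\ref{lem:compact}, the graphexes $\W_j^M$ and $\W^M$ satisfy the hypotheses of
Lemma~\ref{lem:count}. Hence $\GPD(\W_j^M,t_j)\to\GPD(\W^M,r)$, and
Lemma~\ref{lem:core} gives
\[
\limsup_j\dTV\bigl(\SmplD(G_j,r),\GPD(\W,r)\bigr)
\le\frac{r^3}{M-L}+\dTV\bigl(\GPD(\W^M,r),\GPD(\W,r)\bigr).
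\]
By \eqref{eq:tail}, the right-hand side tends to $0$ as $M\to\infty$.
\end{proof}

The theorem of Borgs, Chayes, Cohn and Veitch follows. Our statement contains
their Theorem~3.11 and the description of the loops in their Corollary~3.10.

\begin{theorem}\label{thm:main}
If $G_1,G_2,\dots$ is sampling convergent and $e(G_j)\to\infty$, then there is a
nonrandom integrable graphex $\W=(I,S,W,h)$ such that
$\SmplD(G_j,r)\to\GPD(\W,r)$ weakly for every $r\in\R_+$. Every such graphex
satisfies
\[
\|\W\|_1=1-\tau\qquad\text{and}\qquad
\int h=\lim_{j\to\infty}\frac{\ell(G_j)}{\sqrt{2e(G_j)}} .
\]
In particular, $\|\W\|_1\le1$, and equality holds if and only if the sequence is
uniformly sampling regular.
\end{theorem}

\begin{proof}
The number of loops under $\SmplD(G_j,1)$ is binomial, with mean
$\mu_j=\ell(G_j)/\sqrt{2e(G_j)}$ and variance at most $\mu_j$. These variables
converge in law, so $(\mu_j)$ is bounded by Chebyshev's inequality.
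Theorem~\ref{thm:subseq} now gives a subsequential limit $\W$ of norm $1-\tau$.
Since the whole sequence is sampling convergent, it converges to $\W$.

By \eqref{eq:means}, the limiting distributions determine $\|\W\|_1$ and $\int h$, so
these numbers are the same for every limiting graphex. Applying
Theorem~\ref{thm:subseq} to an arbitrary subsequence therefore produces a further
subsequence along which $\mu_j\to\int h$, and hence $\mu_j\to\int h$. Finally,
$\tau\ge0$, with equality exactly for uniformly sampling regular sequences.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bog} V.~I. Bogachev (2007). \emph{Measure Theory}, Vol.~II. Springer,
Berlin.

\bibitem{BCCH} C.~Borgs, J.~T. Chayes, H.~Cohn and N.~Holden (2018). Sparse
exchangeable graphs and their limits via graphon processes. \emph{J. Mach. Learn.
Res.} \textbf{18}(210), 1--71.

\bibitem{BCCL} C.~Borgs, J.~T. Chayes, H.~Cohn and L.~M. Lov\'asz (2019).
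Identifiability for graphexes and the weak kernel metric. In \emph{Building
Bridges II}. Springer, Berlin. arXiv:1804.03277.

\bibitem{BCCV} C.~Borgs, J.~T. Chayes, H.~Cohn and V.~Veitch (2019). Sampling
perspectives on sparse exchangeable graphs. \emph{Ann. Probab.} \textbf{47},
2754--2800. arXiv:1708.03237.

\bibitem{BCDS} C.~Borgs, J.~T. Chayes, S.~Dhara and S.~Sen (2021). Limits of sparse
configuration models and beyond: graphexes and multigraphexes. \emph{Ann. Probab.}
\textbf{49}. arXiv:1907.01605.

\bibitem{DJ} P.~Diaconis and S.~Janson (2008). Graph limits and exchangeable random
graphs. \emph{Rend. Mat. Appl. (7)} \textbf{28}, 33--61.

\bibitem{DH} M.~Dole\v{z}al and J.~Hladk\'y (2019). Cut-norm and entropy
minimization over weak* limits. \emph{J. Combin. Theory Ser. B} \textbf{137}.
arXiv:1705.09160.

\bibitem{Jan} S.~Janson (2022). On convergence for graphexes. \emph{European J.
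Combin.} \textbf{104}. arXiv:1702.06389.

\bibitem{Kal} O.~Kallenberg (1990). Exchangeable random measures in the plane.
\emph{J. Theoret. Probab.} \textbf{3}, 81--136.

\bibitem{LS} L.~Lov\'asz and B.~Szegedy (2006). Limits of dense graph sequences.
\emph{J. Combin. Theory Ser. B} \textbf{96}, 933--957.

\bibitem{Sz} B.~Szegedy (2011). Limits of kernel operators and the spectral
regularity lemma. \emph{European J. Combin.} \textbf{32}. arXiv:1003.5588.

\bibitem{VR15} V.~Veitch and D.~M. Roy (2015). The class of random graphs arising
from exchangeable random measures. arXiv:1512.03099.

\bibitem{VR19} V.~Veitch and D.~M. Roy (2019). Sampling and estimation for (sparse)
exchangeable graphs. \emph{Ann. Statist.} \textbf{47}, 3274--3299.

\end{thebibliography}

\end{document}
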